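\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FM}{\mathrm{FM}}
\newcommand{\GJ}{\mathrm{GJ}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Coordinates on the simplicial Fulton--MacPherson operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By gluing products of metric 2-associahedra, Bottman obtained an operad $\FM_2^W$ of CW complexes with cellular compositions.
We give a simpler proof of this theorem.
We embed $\FM_2^W(k)$ in a power of one fixed 2-dimensional complex, using coordinates that are maxima of edge-lengths.
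Maxima are simplicial maps, so the image is a subcomplex.
In these coordinates, the operad compositions merely copy entries and insert a basepoint.
\end{abstract}

\maketitle

\section{Introduction}

The Fulton--MacPherson operad $\FM_2$ of Getzler--Jones \cite{gj} consists of compactified spaces of configurations in the plane.
Following Fox--Neuwirth \cite{fn}, Getzler and Jones sorted configurations according to the vertical lines that their points occupy.
The resulting strata are open balls and are compatible with composition.
Tamarkin discovered, however, that they do not form a CW decomposition; see \cite[\S1.2.2]{voronov}.
Salvatore \cite{salvatore} later decomposed $\FM_2$ by another method.
Bottman \cite{bottman} kept the Getzler--Jones strata, modeled them on spaces of metric trees, and assembled these into an operad $\FM_2^W$ that is conjecturally isomorphic to $\FM_2$.

In this paper, we give a new proof of the main theorem of \cite{bottman}.
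Only definitions are taken from that paper, and we restate all the ones we use.
We do not address the conjectured isomorphism with $\FM_2$.

\subsection{The construction by gluing}

Bottman's construction has several stages.
One collapses edges of length 0 to form spaces $W_\bn^W$, triangulates these spaces and their products, and decomposes their boundary faces as fiber products.
One then attaches each boundary face by a map that cuts trees along edges of length 1 and forgets empty lines.
The compositions are defined one stratum at a time.
To get the theorem along these lines, one must know that the attaching maps agree where faces meet, that they attach each cell to the lower skeleton, and that the compositions are continuous across strata.

We avoid these verifications by realizing the glued space inside a complex on which the cells and the compositions are already present.

\subsection{An overview of the proof}

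We will prove the following.

\medskip

\noindent
{\bf Main theorem.}
{\it With the cells prescribed in \cite{bottman}, each $\FM_2^W(k)$ is a CW complex, and indeed the realization of a finite simplicial set.
The maps
\[
\circ_i\colon \FM_2^W(k)\times\FM_2^W(\ell)\to\FM_2^W(k+\ell-1)
\]
defined there are cellular and satisfy the axioms of a non-$\Sigma$ operad.}

\medskip

The proof has two steps.

\medskip

\noindent
{\bf 1.}
Let $Z(k)$ be the disjoint union of the pieces from which $\FM_2^W(k)$ is built.
In \S\ref{s:model} we write down a map $\Phi$ from $Z(k)$ to a power of the complex $D=\Delta^1\wedge\Delta^1$.
One can read off from the formula that the images $X(k)=\Phi(Z(k))$ form an operad of simplicial sets.
This step involves no collapsing, cutting, or forgetting.

\medskip

\noindent
{\bf 2.}
In \S\ref{s:comparison} we recall Bottman's identifications and show that two elements of $Z(k)$ are identified exactly when they have the same image under $\Phi$.
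Hence $\FM_2^W=X$.

\subsection{The relationship with earlier work}

Recording one screen for every subset of the points is the idea of Fulton--MacPherson \cite{fm}, and Sinha \cite{sinha} studied the real compactification through explicit coordinates.
Our $\Phi$ is a combinatorial counterpart of their embeddings.
The five signs that we use are, up to order reversal, the complex signs of Bj\"orner--Ziegler \cite{bz}.
Our sign vectors repackage the 2-brackets of \cite{2ass} together with their vertical order; brackets with lengths also appear in \cite{bbp}.
That $\Delta^1$, with the operation $\max$, can replace $[0,1]$ in a W-construction was used by Berger--Moerdijk \cite{bm}.
What we add is the map $\Phi$ and the proof that its fibers are the gluing classes.

\section{An operad defined by coordinates}
\label{s:model}

\subsection{A warm-up: maxima are simplicial}
\label{ss:warmup}

We use the following standard facts about finite simplicial sets \cite{milnor}, \cite[Ch.~III]{gz}.
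Geometric realization preserves finite limits and finite colimits.
A realization is a compact Hausdorff CW complex, with one open cell for each nondegenerate simplex.
Call a map \emph{simplicial} if it is the realization of a map of simplicial sets.
Such a map sends each open cell onto an open cell of no greater dimension, and its image is a subcomplex.
A simplicial map out of a product is cellular for the product CW structure as well, because $\Delta^m\times\Delta^n$ has dimension $m+n$.

The cube $[0,1]^N$ is the realization of $(\Delta^1)^N$.
An open cell is specified by the equalities and strict inequalities that hold among $0$, $1$, and the coordinates.
The maximum of any set of coordinates is a simplicial map to $[0,1]$, since it realizes the order-preserving map $\{0,1\}^N\to\{0,1\}$ with the same formula.
(We set $\max\emptyset=0$.)
In particular, equations among such maxima and the constant 1 cut out a subcomplex.

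Our coordinates take values in
\[
D\coloneqq[0,1]^2\big/\{(u,w)\mid u=0\text{ or }w=1\},
\]
which is the realization of a quotient of $\Delta^1\times\Delta^1$.
We write $[u,w]$ for its points and $*$ for the collapsed vertex.
If $[u,w]\neq *$, then $[u,w]$ determines $u$.

\subsection{Metric tree-pairs and sign vectors}

Trees are finite and rooted, and each vertex is a descendant of itself.
A tree is \emph{stable} if no vertex has exactly one child.
A vertex is \emph{interior} if it is neither the root nor a leaf.

\begin{definition}
A \emph{tree-pair} on a finite set $A$ consists of:
\begin{itemize}
\item a stable planar tree $T_s$, the \emph{seam tree}, whose leaves are called \emph{lines};
\item a tree $T_b$, whose vertices are called \emph{nodes} and whose leaves, called \emph{points}, are the elements of $A$;
\item a root-preserving map $f$ from nodes to vertices of $T_s$. We say that $\alpha$ lies \emph{over} $f(\alpha)$.
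\end{itemize}
Each point lies over a line.
Every other node $\alpha$ is of one of two kinds:
\begin{itemize}
\item a \emph{stack}, whose children lie over $f(\alpha)$ and form one ordered list of length at least 2;
\item a \emph{fork}, whose children lie over children of $f(\alpha)$ and form one ordered, possibly empty, list over each child of $f(\alpha)$.
\end{itemize}
A line is \emph{empty} if no point lies over it.
\end{definition}

We say that $\gamma$ is \emph{above} $\delta$ if these nodes descend from different entries of one list, and the entry of $\gamma$ comes first.
If $\gamma,\delta$ have no common descendant but $f(\gamma),f(\delta)$ do, then one of $\gamma,\delta$ is above the other, as one sees at their nearest common ancestor.
The ancestors of a point that lie over a given vertex $\rho$, if there are any, form a \emph{column} over $\rho$.

\begin{definition}
A \emph{metric} on a tree-pair gives each vertex of $T_b$ and of $T_s$ a length $L\in[0,1]$, equal to 1 at roots and leaves, such that:
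\begin{itemize}
\item[(C1)] for each stack $\alpha$, the largest length of a proper descendant of $\alpha$ in a column through $\alpha$ does not depend on the column;
\item[(C2)] the largest length in any column over $\rho$ is $L_\rho$.
\end{itemize}
\end{definition}

These are the metric stable tree-pairs of \cite[\S2.2]{bottman}.
Points, stacks, forks, and lists are denoted there by $V_{\mathrm{mark}}$, $V^1_{\mathrm{comp}}$, $V^{\geq2}_{\mathrm{comp}}$, and $V_{\mathrm{seam}}$.
The length of an interior vertex is the length of its outgoing edge, and (C1), (C2) are the two coherence conditions.
Our convention at roots and leaves makes the additional instances of (C1), (C2) automatic.

Order the set of \emph{signs} $\{\leftarrow,\rightarrow,\uparrow,\downarrow,\bullet\}$ by placing both horizontal arrows below both vertical arrows, and all arrows below $\bullet$.
Sign-valued functions with the same domain are ordered pointwise.

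\begin{definition}
The \emph{sign vector} of a node $\delta$ is the following function $s_\delta$ on $A$.
\begin{itemize}
\item If $a$ descends from $\delta$, then $s_\delta(a)=\bullet$.
\item If not, but $f(a)$ descends from $f(\delta)$, then $s_\delta(a)$ is $\uparrow$ or $\downarrow$, according as $a$ is above or below $\delta$.
\item Otherwise $s_\delta(a)$ is $\leftarrow$ or $\rightarrow$, according as $f(a)$ is left or right of the lines descending from $f(\delta)$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:signs}
In a metric tree-pair with no empty line, $s_\delta\leq s_\gamma$ if and only if $\delta$ descends from $\gamma$.
The metric tree-pair is determined by the set of pairs $(s_\delta,L_\delta)$.
\end{lemma}

\begin{proof}
In passing from a node $\delta$ to its parent $\gamma$, a $\bullet$ persists, a vertical arrow persists or becomes $\bullet$, and a horizontal arrow cannot reverse.
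So $s_\delta\leq s_\gamma$.
The inequality is strict.
If $\gamma$ is a stack, evaluate at a point descending from another child of $\gamma$.
If $\gamma$ is a fork, evaluate at a point whose line descends from a child of $f(\gamma)$ other than $f(\delta)$.
Conversely, two nodes with comparable sign vectors have a common descendant, so one descends from the other.
This proves the first claim, and shows that the sign vectors determine $T_b$.

The set on which $s_\delta$ is not horizontal consists of the points whose lines descend from $f(\delta)$.
As no line is empty, these sets, ordered by inclusion, recover $T_s$ and $f$.
The horizontal arrows give the planar structure of $T_s$, the vertical arrows give the order of each list, and (C2) gives the lengths in $T_s$.
\end{proof}

\subsection{The coordinates, and the operad $X$}

Let $Z(k)$ be the set of isomorphism classes of pairs $z=(T,(x_v))$, where $T$ is a stable tree with leaves $1,\ldots,k$ and, for each non-leaf $v$ of $T$, $x_v$ is a metric tree-pair with no empty line on the set of children of $v$.
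The set $Z(1)$ has one element, and grafting trees makes $Z$ an operad of sets.
Letting the lengths vary, we see from \S\ref{ss:warmup} that $Z(k)$ is a finite disjoint union of subcomplexes of cubes.

A \emph{pattern} is a nonconstant function $\tau$ from a subset $R\subset\{1,\ldots,k\}$ to the set of signs that takes the value $\bullet$.
Denote the set of patterns by $I(k)$.

\begin{definition}
\label{def:Phi}
Fix $z\in Z(k)$ and a pattern $\tau$ with domain $R$.
Let $v$ be the nearest common ancestor of $R$ in $T$, and let $p$ send each element of $R$ to the child of $v$ from which it descends.
A node $\delta$ of $x_v$ \emph{displays} $\tau$ if $s_\delta\circ p=\tau$.
Set
\begin{align}
\label{eq:Phi}
u_\tau\coloneqq\max\{L_\delta\mid\delta\text{ displays }\tau\},
\qquad
w_\tau\coloneqq\max_{\tau'>\tau}u_{\tau'},
\qquad
\Phi_\tau(z)\coloneqq[u_\tau,w_\tau],
\end{align}
where $\tau'$ runs over patterns with domain $R$.
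This defines $\Phi\colon Z(k)\to D^{I(k)}$.
We denote its image by $X(k)$.
\end{definition}

\begin{example}
Take $k=2$, with the point 1 on the left line and the point 2 on the right line.
Let the root be a stack of two forks, the upper one carrying 1 and the lower one carrying 2.
By (C1), the forks have a common length $\lambda$.
Then $\Phi_{(\bullet,\downarrow)}=[\lambda,0]$ and $\Phi_{(\bullet,\rightarrow)}=[1,\lambda]$.
At $\lambda=0$ the first of these becomes $*$, and the vertical order of the points is lost.
At $\lambda=1$ the second becomes $*$, and their horizontal order is lost.
Four arcs of this kind make up the circle $X(2)$.
\end{example}

\begin{proposition}
\label{prop:X}
The map $\Phi$ is simplicial, so $X(k)$ is a subcomplex of $D^{I(k)}$.
There is a unique operad structure on $X$ for which $\Phi$ is a map of operads, and its compositions are simplicial, hence cellular.
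\end{proposition}

\begin{proof}
The first claim holds because $u_\tau$ and $w_\tau$ are maxima of lengths.

Fix $z\in Z(k)$ and $z'\in Z(\ell)$.
Identify the leaves of $z'$ with $J=\{i,\ldots,i+\ell-1\}$, and let $c\colon\{1,\ldots,k+\ell-1\}\to\{1,\ldots,k\}$ be the monotone surjection that contracts $J$ to $i$.
For a pattern $\tau$ with domain $R$, we have
\begin{align}
\label{eq:composition}
\Phi_\tau(z\circ_i z')=
\begin{cases}
\Phi_\tau(z') & \text{if }R\subset J,\\
\Phi_{\bar\tau}(z) & \text{if }\tau=\bar\tau\circ c\text{ for a pattern }\bar\tau\text{ on }c(R),\\
* & \text{otherwise.}
\end{cases}
\end{align}
Indeed, if $R\subset J$, then the nearest common ancestor of $R$ lies in $z'$.
If not, it is the nearest common ancestor of $c(R)$ in $z$.
In that case a node displays $\bar\tau\circ c$ exactly when it displays $\bar\tau$ in $z$, and no other pattern on $R$ is displayed.

Each entry on the right of \eqref{eq:composition} is a coordinate or a fixed vertex.
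So \eqref{eq:composition} defines a simplicial map $D^{I(k)}\times D^{I(\ell)}\to D^{I(k+\ell-1)}$, which carries $X(k)\times X(\ell)$ into $X(k+\ell-1)$.
Uniqueness and the operad axioms follow from the surjectivity of $Z\to X$.
\end{proof}

\section{The identification of $X$ with $\FM_2^W$}
\label{s:comparison}

We now show that $X$ is Bottman's operad.
This completes the proof of the theorem stated in the introduction.

\begin{proof}[Proof of the main theorem]
By Prop.~\ref{prop:X}, $X$ is an operad of realizations of finite simplicial sets, with cellular compositions.
By Prop.~\ref{prop:comparison} below, $\FM_2^W$ has the same spaces, cells, and compositions.
\end{proof}

\subsection{The definition of $\FM_2^W$}
\label{ss:definition}

We recall the operations of \cite[\S\S2.2, 3.1]{bottman}, and check along the way that they produce metric tree-pairs.

Call a set $E$ of vertices of $T_b$ and $T_s$ \emph{coherent} if its indicator function is a metric.
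For any metric, the sets $\{L>0\}$ and $\{L=1\}$ are coherent, since nondecreasing functions commute with nonempty maxima.
The \emph{$E$-children} of a vertex are its nearest proper descendants in $E$.

\begin{lemma}
\label{lem:children}
Let $E$ be coherent, and let $\alpha\in E$ be a node other than a point.
Then $f(\alpha)\in E$, and the $E$-children of $\alpha$ lie either all over $f(\alpha)$ or all over $E$-children of $f(\alpha)$.
\end{lemma}

\begin{proof}
The first claim is (C2).
Follow a path from $\alpha$ to a point.
By (C1), whether it meets $E$ again over $f(\alpha)$ is independent of the path.
(For a fork, it never does.)
If it does not, the path goes on through whole columns, and by (C2) a column over $\rho$ meets $E$ exactly when $\rho\in E$.
\end{proof}

\noindent
{\bf Collapsing.}
Keep only the vertices in $E=\{L>0\}$, with their lengths, and list the $E$-children of each node over each vertex from top to bottom.
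By Lemma~\ref{lem:children} the result is a tree-pair.
Columns lose only entries of length 0, so (C1) and (C2) persist.

\medskip

\noindent
{\bf Forgetting empty lines.}
Delete each vertex of $T_s$ all of whose lines are empty, and the empty lists over it.
Then, as long as some $\rho$ has a single child $\rho'$, merge $\rho$ with $\rho'$.
A fork over $\rho$ is merged with its child if it has only one, and otherwise becomes a stack.
In either tree, two merged vertices receive the larger of their lengths.
A new column consists of a column over $\rho$ followed by a column over $\rho'$, with two adjacent lengths possibly replaced by their maximum.
The part over $\rho'$ always has maximum $L_{\rho'}$, so (C1) and (C2) persist.

\medskip

\noindent
{\bf Cutting.}
Let $E\subset\{L=1\}$ be coherent, and let $\alpha\in E$ be a node other than a point.
The \emph{piece} at $\alpha$ consists of the nodes from $\alpha$ to its $E$-children, which become its points.
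In the two cases of Lemma~\ref{lem:children}, its seam tree is respectively the single vertex $f(\alpha)$, or the part of $T_s$ from $f(\alpha)$ to its $E$-children.
Its roots and leaves have length 1, and each instance of (C1) or (C2) that is not automatic is inherited unchanged.

To \emph{cut} $z\in Z(k)$ at $v$ along such a set $E$ in $x_v$, replace $v$ by the tree formed by the nodes in $E$.
Label each new vertex by its piece, with the empty lines forgotten, and erase the new vertices that have only one child.

\begin{definition}[{\cite[\S\S3.2--3.3]{bottman}}]
\label{def:FMW}
The \emph{2-permutation} of a tree-pair records the ordered set of lines and the ordered set of points on each line.
Its type $\bn$ records the number of points on each line.
The space $W_\bn^W$ consists of the metric tree-pairs with a given 2-permutation of type $\bn$, modulo collapsing.
For a tree $T$ with a 2-permutation without empty lines at each non-leaf, set $\wt\GJ_T\coloneqq\prod_v W^W_{\bn(v)}$.
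Then $\FM_2^W(k)$ is the quotient of $\coprod_T\wt\GJ_T$ by cutting.
As a set, it is the quotient of $Z(k)$ by collapsing and cutting.

Call $z\in Z(k)$ \emph{reduced} if the lengths of all interior vertices of its tree-pairs lie in $(0,1)$.
The reduced elements are the points of the open Getzler--Jones cells $\GJ_T\subset\wt\GJ_T$.
They form a union of open cells of $Z(k)$, whose images are the prescribed cells of $\FM_2^W(k)$.
The maps $\circ_i$ are defined by grafting reduced elements.
\end{definition}

In \cite{bottman}, one cuts a boundary face along the edges that have length 1 throughout that face.
It does not matter whether the faces are taken open or closed: Lemmata~\ref{lem:invariance} and \ref{lem:reduced} show that the cuts with $E=\{L=1\}$, together with collapsing, already generate the whole equivalence relation.

\subsection{The fibers of $\Phi$}

\begin{lemma}
\label{lem:invariance}
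The map $\Phi$ is invariant under collapsing and cutting.
\end{lemma}

\begin{proof}
Collapsing discards nodes of length 0 and preserves the sign vectors of the others.
Forgetting empty lines preserves all sign vectors, and merges only nodes with equal sign vectors, keeping the larger length.
So neither operation changes the maxima $u_\tau$.

Now fix a pattern $\tau$, with $R,v,p$ as in Def.~\ref{def:Phi}.
A cut at a vertex other than $v$ has no effect on $\Phi_\tau$, so consider a cut at $v$ along $E$.
Let $\alpha$ be the nearest common ancestor of $p(R)$ that lies in $E$.
Then $p(R)$ is spread over at least two $E$-children of $\alpha$, so after the cut $\Phi_\tau$ is computed in the piece at $\alpha$.
By the first paragraph, we may compute it before forgetting empty lines.

Suppose that the point $a$ descends from an $E$-child $\gamma$ of $\alpha$.
Then $f(a)$ descends from $f(\gamma)$, which is a line of the piece.
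Hence each node of the piece gives $\gamma$ the sign that it gave $a$ in $x_v$.
The nodes of the piece therefore display the same patterns on $R$ before and after the cut.

Call a pattern on $R$ \emph{terminal} if an $E$-child of $\alpha$ displays it.
For a terminal pattern, $u=1$ both before and after the cut.
If a node outside the piece displays a pattern $\tau'$ on $R$, then it descends from an $E$-child of $\alpha$, so $\tau'$ is less than or equal to a terminal pattern by Lemma~\ref{lem:signs}.
There are two cases.
\begin{itemize}
\item If $\tau$ is strictly less than a terminal pattern, then $w_\tau=1$ and $\Phi_\tau=*$, both before and after.
\item Otherwise, each $\tau'\geq\tau$ either is terminal or is displayed by no node outside the piece.
So $u_{\tau'}$ is unchanged for all $\tau'\geq\tau$, and $\Phi_\tau$ is unchanged. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}
\label{lem:reduced}
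Every element of $Z(k)$ is equivalent to a reduced one, and $\Phi$ is injective on reduced elements.
\end{lemma}

\begin{proof}
Cut each $x_v$ along $\{L=1\}$.
The interior lengths in the pieces are less than 1, and forgetting empty lines only replaces them by maxima.
Collapsing then gives a reduced element.

Let $z$ be reduced, and let $R$ be the set of all leaves descending from a non-leaf $v$ of $T$.
Then $p$ is surjective.
By Lemma~\ref{lem:signs}, the non-root nodes of $x_v$ display distinct patterns on $R$.
Moreover, if $\delta$ displays $\tau$, then a larger pattern can be displayed only by a proper ancestor of $\delta$ other than the root, so $w_\tau<1$.
Thus $\Phi_\tau(z)\neq*$ exactly when some node displays $\tau$, and in that case $\Phi_\tau(z)$ determines the length $u_\tau$ of this node.

The non-root nodes of length 1 are the points, and for their patterns the sets $\tau^{-1}(\bullet)$ are the fibers of $p$.
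So $R$ and $\Phi(z)$ determine the sets of leaves descending from the children of $v$.
By Lemma~\ref{lem:signs} they also determine $x_v$.
Starting with $R=\{1,\ldots,k\}$ and working away from the root, we recover $z$.
\end{proof}

\begin{proposition}
\label{prop:comparison}
The map $\Phi$ induces homeomorphisms $\FM_2^W(k)\to X(k)$ that identify the cells and the compositions of Def.~\ref{def:FMW} with those of $X$.
\end{proposition}

\begin{proof}
By Lemmata~\ref{lem:invariance} and \ref{lem:reduced}, $\Phi$ induces a bijection, and each point of $\FM_2^W(k)$ has exactly one reduced representative.
On $\wt\GJ_T$, each $u_\tau$ is pulled back from a single factor $W^W_{\bn(v)}$, where it is induced by a continuous function of the lengths.
So the bijection is continuous.
Its source is compact, being a continuous image of $Z(k)$, and its target is Hausdorff.
It is therefore a homeomorphism.

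Since $\Phi$ is simplicial and restricts to a bijection from the reduced elements to $X(k)$, it maps the open cells of reduced elements bijectively onto the open cells of $X(k)$.
Finally, a graft of reduced elements is reduced, and $\Phi$ respects grafting by Prop.~\ref{prop:X}.
\end{proof}

\begin{remark}
The coordinates also show that the maps $f_\sigma^W\colon W_\bn^W\to\FM_2^W(|\bn|)$ of \cite[\S1.4]{bottman} are cellular.
Here $\bn$ may have zero entries, and $f_\sigma^W$ forgets the empty lines and uses the result to label a corolla.
By the first paragraph of the proof of Lemma~\ref{lem:invariance}, $\Phi\circ f_\sigma^W$ is given by applying \eqref{eq:Phi} directly to the tree-pair.
It is therefore simplicial on each simplex of $W_\bn^W$.
\end{remark}

\end{document}
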